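\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Homoclinic points on surfaces by descent on the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every hyperbolic periodic point has a transverse homoclinic point, for a $C^r$ generic area-preserving surface diffeomorphism isotopic to the identity and for a generic time-periodic Hamiltonian, $1\le r\le\infty$. Without homoclinic points, the flux between nearby lifted separatrices would be a positive integer that can always be decreased. Apart from the Kupka--Smale theorem and Mather's theorem on the closures of branches, the argument uses only elementary surface topology.
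\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented surface with an area form $\omega$ of total area $1$. Let $\mathrm{Diff}^r_{\omega,0}(M)$ be the space of area-preserving $C^r$ diffeomorphisms isotopic to the identity. Write $\phi_H$ for the time-one map of a Hamiltonian $H$ on $M\times S^1$.

\begin{thm}\label{main}
Let $1\le r\le\infty$. For $f$ in a residual subset of $\mathrm{Diff}^r_{\omega,0}(M)$, every hyperbolic periodic point of $f$ has a transverse homoclinic point. The same holds for $f=\phi_H$ with $H$ in a residual subset of $C^{r+1}(M\times S^1)$.
\end{thm}

\subsection*{Previous work}
The question goes back to Poincar\'e. It was settled by Takens \cite{T} for $r=1$, by Robinson \cite{R2} and Pixton \cite{Pi} on the sphere, and by Oliveira on the torus \cite{O1} and in certain nontrivial isotopy classes \cite{O2}.

Theorem~\ref{main} contains the two main theorems of Xia's preprint \cite{X}. Xia perturbs the flux to a rational value, and then relies on a delicate area estimate for limits of arcs of the unstable manifold.

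The best known result is due to Le Calvez and Sambarino \cite{LS}, who treat all isotopy classes. They use Mather's prime end theory and Lefschetz counts to show that a generic map with more than $\max(0,2g-2)$ hyperbolic periodic points has the required homoclinic points, where $g$ is the genus. The extra periodic points come from the Arnold conjecture in the Hamiltonian case, and from Le Calvez's transverse foliations for other maps isotopic to the identity. They can now also be obtained from \cite{GLP,Pr}, or from the smooth closing lemma \cite{CPZ,EH}.

\subsection*{What is new}
The contribution of this paper is the proof. It produces no additional periodic points and makes no area estimate on limit sets. It needs no fixed point theorem, Floer theory, transverse foliation or closing lemma. We prove the following criterion directly; the terms are defined in Section~\ref{red}.

\begin{thm}\label{crit}
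Let $f\in\mathrm{Diff}^\infty_{\omega,0}(M)$ be Kupka--Smale with rational flux, and let $p$ be a hyperbolic periodic point. Then every unstable branch of $p$ meets every stable branch of $p$.
\end{thm}

Here is the idea. If two branches are disjoint, their lifts to the universal cover of $M\setminus\{p\}$ are disjoint rays coming from infinity. For a suitable iterate of $f$, the area flowing between any two rays is an integer. We show that it is positive for a stable and an unstable ray that pass close to each other. More rays can always be inserted between two such rays, and this gives an infinite descent.

Making the flux rational is Xia's idea. The loops of Lemma~\ref{loops} are Oliveira's \cite{O1}. Closing a branch by a short ``gate'' goes back to Newhouse and Robinson \cite{R2}, and Lemma~\ref{valve} is modelled on Brouwer lines.

\section{Quoted results, and reduction to Theorem~\ref{crit}}\label{red}

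A \emph{branch} of $p$ is one of the two halves into which $p$ cuts $W^u(p)$ or $W^s(p)$. A map is \emph{Kupka--Smale} if no periodic point has a root of unity as an eigenvalue, and all stable and unstable manifolds of hyperbolic periodic points meet transversally. This property passes to iterates.

\begin{quoted}[Robinson \cite{R1}]\label{KS}
Let $f_0$ be a smooth area-preserving diffeomorphism of $M$. Then $f_0\circ\phi_H$ is Kupka--Smale for a dense set of $H\in C^\infty(M\times S^1)$.
\end{quoted}

This is the conservative Kupka--Smale theorem. It holds in this form because its proof uses only Hamiltonian perturbations supported near single points of periodic or heteroclinic orbits.

\begin{quoted}[Mather \cite{M}; in this form, Oliveira--Contreras {\cite[Theorem 1.2]{OC}}]\label{Ma}
Let $p$ be a hyperbolic fixed point, with invariant branches, of a Kupka--Smale area-preserving diffeomorphism of $M$. Then the four branches of $p$ have the same closure, and each of them accumulates on $p$ through both open quadrants adjacent to it.
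\end{quoted}

Mather's theory is also the starting point of \cite{LS}, and it does not by itself give homoclinic points. In genus $g\ge2$ there are area-preserving flows with $2g-2$ saddles, dense branches and no homoclinic point \cite{X,LS}.

For $f\in\mathrm{Diff}^r_{\omega,0}(M)$, the \emph{flux} across a loop $\gamma$ is the area of a $2$-chain bounded by $f\gamma-\gamma$. It defines a homomorphism $H_1(M;\Z)\to\mathbb R/\Z$, which is additive under composition of maps. The flux is \emph{rational} if its values are rational. For the time-one map of the vector field $\omega$-dual to a closed $1$-form, the flux is given, up to sign, by the periods of the form. So each $\phi_H$ has zero flux, and any flux can be made rational by a $C^\infty$ small perturbation.

\begin{proof}[Theorem~\ref{crit} implies Theorem~\ref{main}]
In either space, let $\mathcal O_n$ be the set where every fixed point of $f^n$ either has non-real eigenvalues, or is hyperbolic with a transverse homoclinic point. This set is open, because such fixed points are finite in number and persist, as do transverse intersections.

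By Theorem~\ref{crit}, $\mathcal O_n$ contains every smooth element whose map is Kupka--Smale with rational flux. These elements are dense: approximate by a smooth element (see \cite{Z} for diffeomorphisms), make the flux rational if it is not, and apply Theorem~\ref{KS}. So $\bigcap_n\mathcal O_n$ is the required residual set.
\end{proof}

The rest of the paper proves Theorem~\ref{crit}. Passing to an iterate, we assume that $f$ has zero flux and fixes $p$ and its branches. \textbf{Suppose that an unstable branch $U$ and a stable branch $S$ of $p$ are disjoint.} We will reach a contradiction. The phrase ``by symmetry'' refers to replacing $f$ by $f^{-1}$, or to reversing the orientation of $M$.

\section{Half-discs and rays}

The set $X=S\cup\{p\}\cup U$ is an injective continuous image of a line. Order and orient it so that $S<p<U$. Then $f(x)>x$ for $x\ne p$. Write $X[a,b]$ for its arcs.

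Let $x\in X\setminus\{p\}$, and let $I$ be the smallest arc of $X$ containing $p$ and $f^{\pm3}x$. In a chart centred at $x$, take a closed round disc $\Delta$ about $x$ such that
\[
\Delta\cap I\text{ is a diameter},\qquad \Delta\cap f^k\Delta=\emptyset\quad(k=1,2,3).
\]
The two components of $\Delta\setminus I$ are called \emph{half-discs at $x$}. One is on the left of $X$ and one is on the right. They do not contain the diameter, and they can be taken arbitrarily small. For $y\in\Delta$, we write $[x,y]$ for the straight segment.

\begin{lem}\label{acc}
The interior of every half-disc meets both $U$ and $S$.
\end{lem}

\begin{proof}
Let $\Lambda=\overline U=\overline S$. Suppose that the interior of a half-disc at $x$ lies in a component $V$ of $M\setminus\Lambda$. By symmetry, $x\in U$. Since the area is finite, $f^kV=V$ for some $k\ge2$. Close $J=X[x,f^kx]$ to a loop $\ell$ by an arc whose interior lies in $V$.

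The cycle $\ell-f^{2k}\ell$ bounds a $2$-chain. The multiplicity of this chain is constant along each side of the interior of $J$, and the two values differ by $1$. It is also constant on $S$, which misses the cycle. So $S$ accumulates on the interior of $J$ from at most one side.

By Theorem~\ref{Ma}, both open quadrants adjacent to $U$ contain points of $\Lambda$, hence of $S$, arbitrarily near $p$. Their iterates accumulate from both sides on any compact fundamental segment of $U$. The interior of $J$ contains such a segment, a contradiction.
\end{proof}

(Under the slightly stronger generic conditions of \cite{LS}, this lemma is also immediate from \cite[Theorem E]{KLN}, which says that $p$ cannot lie on the frontier of $V$.)

Let $\Pi$ be the universal cover of $M\setminus\{p\}$. It is a plane, with the lifted area form and a deck group $G$. The lifts of $U$ and $S$ are called \emph{unstable} and \emph{stable rays}. They are pairwise disjoint and are oriented like $X$.

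For $x$ on a ray $A$, the \emph{tail} $A_x$ is the part of $A$ lying over the arc between $p$ and the projection of $x$. It is a properly embedded half-line. Half-discs lift to half-discs on rays. By Lemma~\ref{acc}, the interior of each one meets rays of both types.

\begin{lem}\label{lift}
The map $f$ has a lift $F$ to $\Pi$ that commutes with $G$ and maps each ray to itself.
\end{lem}

This is a purely topological fact. Its proof, in Section~\ref{last}, is independent of Section~\ref{gates}.

\section{Gates, positivity and descent}\label{gates}

\subsection*{The flux between two rays}
Let $A\ne B$ be rays. A \emph{line from $A$ to $B$} is an oriented, properly embedded, piecewise smooth line $L\subset\Pi$ that begins with a tail of $A$ and ends with a tail of $B$. Let $L^+$ be its open left side and $L^-$ its open right side. The lines $L$ and $F^{-1}L$ agree outside a compact set, so
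\[
\varphi_L=\one_{L^+}\circ F-\one_{L^+}
\]
has compact support. Put $\Phi(A,B)=\int_\Pi\varphi_L\,\omega$.

As a $2$-chain, $\varphi_L$ has boundary $F^{-1}L-L$. Its projection to $M$ has boundary $f^{-1}\gamma-\gamma$, where the loop $\gamma$ is the projection of $L$ closed up at $p$. Since the flux is zero in $\mathbb R/\Z$,
\begin{equation}\label{int}
\Phi(A,B)\in\Z.
\end{equation}

Let $L_i$ be a line from $A_{i-1}$ to $A_i$ for $1\le i\le k$, and let $L$ be a line from $A_0$ to $A_k$. Outside a large disc the jumps across the tails cancel. Hence
\begin{equation}\label{jump}
\one_{L^+}-\textstyle\sum_i\one_{L_i^+}\ \text{ is constant off the lines, outside a compact set.}
\end{equation}
If a bounded function $\psi$ is almost everywhere constant outside a compact set, then $\int(\psi\circ F-\psi)\,\omega=0$. So $\Phi(A,B)$ does not depend on the line (take $k=1$), and
\begin{equation}\label{add}
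\Phi(A_0,A_k)=\textstyle\sum_i\Phi(A_{i-1},A_i).
\end{equation}

\subsection*{Gates}
Let $D$ be a half-disc at a point $x$ of a ray $A$, and let $B\ne A$ be a ray that meets $D$. Let $y$ be the first point of $B$ in $D$, in the sense that $B_y\cap D=\{y\}$. Define the line
\[
L(D,B)=A_x\cup[x,y]\cup B_y .
\]
Orient it from $A$ to $B$ if $D$ is a right half-disc, and from $B$ to $A$ if $D$ is a left half-disc. The \emph{gate} $[x,y]$ cuts $\inte D$ into two sectors. In both cases, the sector that is upstream for the orientation of $A$ lies in $L^-$, and the downstream sector lies in $L^+$.

\begin{lem}\label{valve}
Let $L=L(D,B)$. If $B$ is stable, then:
\begin{enumerate}
\item[(a)] $F^{-1}D\subset L^-$.
\item[(b)] If $Y\subset L^+\setminus B$ is connected and meets $FY$, then $F^nY\subset L^+$ for all $n\ge0$.
\item[(c)] An unstable ray that meets $L^-$ has a tail in $L^-$. If $A$ is unstable, then $A\setminus A_x\subset L^+$.
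\end{enumerate}
If $B$ is unstable, then:
\begin{enumerate}
\item[(d)] A stable ray that meets $L^+$ has a tail in $L^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The half-disc $D$ misses $FB_y\subset B_y\setminus\{y\}$. By definition it also misses $FA_x$ and $F[x,y]$. So $F^{-1}D$ misses $L$. A path running closely alongside the arc of $A$ from $F^{-1}x$ to $x$, on the side of $D$, joins $F^{-1}D$ to the upstream sector without meeting $L$. This proves (a), and shows that this arc of $A$ lies in $\overline{L^-}$.

(b) We have just seen that $F^{-1}L\subset B\cup\overline{L^-}$. So $FY$ misses $L$. It is connected and meets $Y$, hence $FY\subset L^+\setminus B$. Now iterate.

(c) An unstable ray $P\ne A$ has a tail $Y$ that misses $L$. If $Y\subset L^+$, then (b) gives $P=\bigcup_{n\ge0}F^nY\subset L^+$. If $A$ is unstable, apply (b) to the arc of $A$ from $x$ to $F^2x$, with $x$ removed.

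(d) This follows from (c) by symmetry.
\end{proof}

\subsection*{Positivity}

\begin{prop}\label{pos}
Let $D$ be a half-disc on a ray $A$, and let $B$ be a ray of the opposite type that meets $\inte D$. Then $\Phi(A,B)>0$ if $D$ is on the right of $A$, and $\Phi(B,A)>0$ if $D$ is on the left.
\end{prop}

\begin{proof}
The quantity in question is the net area carried from the upstream to the downstream side of $L=L(D,B)$. Neither symmetry changes it. So we may assume that $A$ is unstable, $B$ is stable, and $D$ is a right half-disc at $x\in A$.

For $n\ge0$ and $g\in G$, say that the orbit segment $(z,F^nz)$ crosses $gL$ \emph{forward} if $z\in gL^-$ and $F^nz\in gL^+$. Say that it crosses $gL$ \emph{backward} if $z\in gL^+$ and $F^nz\in gL^-$.

\smallskip
\emph{Step 1. There is a compact set $C$, containing the gate, such that every stable ray with a tail in $L^-$ lies in $L^-\cup C$.}

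Take a left half-disc $D'\subset D$ on $B$, and an unstable ray $P$ that meets $D'$. By Lemma~\ref{valve}(a,c), $A$ misses $F^{-1}D$, hence also $D$. So $P\ne A$. The line $L_1=L(D,P)$ goes from $A$ to $P$, and the line $L_2=L(D',P)$ goes from $P$ to $B$. Let $C$ be a compact set as in \eqref{jump} that contains the three gates.

Let $R$ be a stable ray with a tail in $L^-$. Then $R\ne B$, so $R\setminus C$ misses the three lines. By Lemma~\ref{valve}(d), each $\one_{L_i^+}$ takes its maximum over $R$ on all sufficiently distant tails. By \eqref{jump}, the same holds for $\one_{L^+}$ on $R\setminus C$. That maximum is therefore $0$.

\smallskip
\emph{Step 2. There is a $K$ such that no orbit segment crosses more than $K$ translates of $L$ backward.}

Let $E=L\cup C$. The part of $E$ over a small open neighbourhood of $p$ projects injectively, and the rest is compact. So the number $d$ of elements $g\in G$ with $gE\cap E\ne\emptyset$ is finite. Put $K=2d$.

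Suppose that $(z,F^nz)$ crosses more than $K$ translates backward. Among them are three whose sets $gE$ are pairwise disjoint. These three disjoint lines all have $z$ on the left and $F^nz$ on the right, so their left sides are nested. After a deck transformation we may write
\[
g_1L^+\subset g_2L^+\subset L^+ .
\]
The ray $B$ has a tail in $L\subset g_2L^-$. By Step 1, $B\subset g_2L^-\cup g_2C$. So $B$ misses $g_1L$, and therefore lies in $g_1L^-$.

Thus $Y=g_1L^+$ lies in $L^+\setminus B$. It meets $FY$, since $Y$ is unbounded and agrees with $FY$ outside a compact set. Lemma~\ref{valve}(b) gives $F^nz\in F^nY\subset L^+$, a contradiction.

\smallskip
\emph{Step 3. For every $k$, some segment $(F^{-n}z,z)$ with $z\in A\setminus A_x$ crosses at least $k$ translates of $L$ forward.}

The case $k=0$ is trivial. Take such a segment for $k$. None of the $k$ translates $gL$ is $L$, because $A$ misses $L^-$. By Lemma~\ref{valve}(c), $A$ has a tail in each of these $gL^-$. So we may increase $n$ until $F^{-n}z\in A_x\setminus\{x\}$, keeping the $k$ crossings.

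Now $z\in L^+$, while the points just to the right of $A$ near $F^{-n}z$ lie in $L^-$. Hence, for every $z'$ in a small right half-disc at $z$, the segment $(F^{-n}z',z')$ crosses both $L$ and the $k$ translates forward. Take this half-disc so small that it misses all translates of $A_x$, and choose $z'$ on an unstable ray. A translate of $z'$ then lies in $A\setminus A_x$, which completes the induction.

\smallskip
\emph{Step 4. Averaging.}

The function $\nu=\sum_{g\in G}\varphi_L\circ g^{-1}$ descends to a bounded function on $M\setminus\{p\}$ with integral $\Phi(A,B)$. Put $\nu_n=\sum_{0\le j<n}\nu\circ f^j$. Almost everywhere, $\nu_n$ is the number of forward crossings minus the number of backward crossings of a lifted orbit segment.

By Step 2, $m=\inf_{n\ge0}\nu_n$ lies in $[-K,0]$ almost everywhere. It satisfies
\[
m\le\nu+m\circ f .
\]
Integrating gives $\Phi(A,B)\ge0$. If $\Phi(A,B)=0$, then equality holds almost everywhere, and so $\nu_n=m-m\circ f^n\le K$ almost everywhere, for every $n$. But forward crossing is an open condition. So Step 3 with $k=2K+1$, together with Step 2, gives an $n$ such that $\nu_n>K$ on a set of positive area. Hence $\Phi(A,B)>0$.
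\end{proof}

\subsection*{Descent}

\begin{proof}[Proof of Theorem~\ref{crit}]
Fix a right half-disc $D$ on an unstable ray $P$. Some stable rays $Q$ meet $\inte D$. For each of them, $\Phi(P,Q)$ is a positive integer, by \eqref{int} and Proposition~\ref{pos}. Choose $Q$ so that this integer is least.

Take a left half-disc $D'\subset D$ on $Q$, and an unstable ray $P'$ meeting $\inte D'$. Then take a left half-disc $D''\subset D'$ on $P'$, and a stable ray $Q'$ meeting $\inte D''$. By \eqref{add} and Proposition~\ref{pos},
\[
\Phi(P,Q)=\Phi(P,Q')+\Phi(Q',P')+\Phi(P',Q)>\Phi(P,Q').
\]
Since $Q'$ meets $\inte D$, this contradicts the choice of $Q$.
\end{proof}

\section{Proof of Lemma~\ref{lift}}\label{last}

We return to $M$. Let $D$ be a half-disc at $x$. Starting from $p$, let $a$ be the first point of $U$ in $D$, and let $b$ be the first point of $S$ in $D$. They exist by Lemma~\ref{acc}. The open arc $X(b,a)$ misses $D$ and contains $f^{\pm3}x$. Define the simple closed curves
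\[
\alpha=X[x,a]\cup[a,x],\qquad \beta=X[b,x]\cup[x,b].
\]

\begin{lem}\label{loops}
For $k=1,2,3$, the curves $\alpha$ and $f^k\beta$ meet exactly along $X[x,f^kx]$, and they cross there.
\end{lem}

\begin{proof}
The arcs $f^kX[b,x]$ and $f^{-k}X[x,a]$ lie in $X(b,a)$, so they miss $D$. Also $D\cap f^kD=\emptyset$. Hence the curves meet only along $X[x,f^kx]$. The curve $\alpha$ joins $X$ at $x$ from the side of $D$, and $f^k\beta$ leaves $X$ at $f^kx$ towards that same side. So they cross.
\end{proof}

In particular, $\alpha$ and $\beta$ have intersection number $\pm1$. Their homology classes are therefore primitive and independent, and $M$ is not a sphere.

\subsection*{Step 1: some isotopy from the identity to $f$ fixes $p$}
It suffices to find an isotopy along which $p$ traces a contractible loop. On the torus, compose any isotopy with a suitable loop of translations.

In genus at least $2$, lift an isotopy to the hyperbolic plane $\tilde M$. It ends at a map $\tilde f$ that commutes with deck transformations and moves points a bounded distance. Fix a lift $\tilde X$ of $X$. Then $\tilde f\tilde X=c\tilde X$ for a deck transformation $c$, and we must show that $c=1$. Suppose not. The centralizer $Z$ of $c$ is then infinite cyclic. Put $h=c^{-1}\tilde f$, so that $h\tilde X=\tilde X$.

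Given a half-disc at $x$, let $\tilde\alpha$ and $\tilde\beta$ be the lines covering $\alpha$ and $\beta$ through the lift of $x$ in $\tilde X$. Let $u$ and $s$ generate their stabilizers. We claim that
\begin{equation}\label{alt}
u\in Z\quad\text{or}\quad s\in Z .
\end{equation}
The line $\lambda=h\tilde\beta$ has stabilizer generated by $t=c^{-1}sc$. By Lemma~\ref{loops}, the only translates of $\lambda$ that meet $\tilde\alpha$ are the lines $u^i\lambda$. By the same lemma, $h^k\lambda$ crosses $\tilde\alpha$ exactly once for $k=1,2$, so their endpoints at infinity are linked. The line $c^{-k}\lambda$ has the same endpoints as $h^k\lambda$, so it meets $\tilde\alpha$ too. Thus $c^{-1}$ and $c^{-2}$ both lie in $\langle u\rangle\langle t\rangle$.

The elements $u$ and $t$ are independent in homology, so they do not commute, and hence freely generate a free group. In that group, $(u^it^j)^2$ lies in $\langle u\rangle\langle t\rangle$ only if $ij=0$. So $c$ is a power of $u$ or of $t$, and \eqref{alt} follows.

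Now project $\tilde X$ and its half-discs to the annulus $\tilde M/Z$, marking the images with hats. By \eqref{alt}, each $\hat D$ meets $\hat U$ or $\hat S$. It cannot meet both. Otherwise, since $h$ descends to the annulus, the proof of Lemma~\ref{loops} would give two closed curves there that cross exactly once.

Fix $D$, and apply \eqref{alt} to a smaller concentric half-disc. By symmetry we may assume that $\hat S$ contains a point $\hat y\in\inte\hat D$. Then $\hat U$ misses a neighbourhood of $\hat y$. So $s\in Z$ for all small half-discs at the projection $y\in S$. Being primitive, each such $s$ generates $Z$. The curves $\beta$ of these half-discs therefore all have the same class in $H_1(M;\Z/2)$.

Take two of these half-discs, $D_1$ and $D_2$, in the same chart and on opposite sides of $X$. Shrink $D_2$ until $b_2<b_1$. Then shrink $D_1$ to the smallest concentric half-disc that still meets $X[b_2,p]$. We still have $b_2<b_1$, and now $X[b_2,p]$ misses the interiors of both half-discs. The loop
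\[
\ell=X[b_2,b_1]\cup[b_1,y]\cup[y,b_2]
\]
equals $\beta_1+\beta_2$ modulo $2$, so its class in $H_1(M;\Z/2)$ is zero.

Choose $i$ with $a_i=\min(a_1,a_2)$, and consider the loop $f^{-1}\alpha_i$. Its arc of $X$ lies in $X(b_1,a_i)$, so it meets $\ell$ only at $y$, where it crosses $\ell$. The rest of $f^{-1}\alpha_i$ lies in $f^{-1}(\inte D_i)$. This set misses $\overline{D_1}\cup\overline{D_2}$. It also misses $X[b_2,b_1]$, because $fX[b_2,b_1]\subset X[b_2,p]$. So $f^{-1}\alpha_i$ crosses $\ell$ exactly once, a contradiction. Hence $c=1$.

\subsection*{Step 2: the lift preserves each ray}
Lift an isotopy $(f_t)$ fixing $p$ to $\Pi$, starting at the identity. It ends at a lift $F$ of $f$ that commutes with $G$. By symmetry, it suffices to show that $FQ=Q$ for a stable ray $Q$. Write $FQ=gQ$ with $g\in G$. Points near $p$ stay near $p$ during the isotopy. So $g$ is represented by a loop near $p$, which is null-homologous in $M$.

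Take a half-disc at a point of $S$. Then $\beta$ avoids $p$, and $\alpha\setminus\{p\}$ lifts to a proper line $\tilde\alpha\subset\Pi$ containing a tail of $Q$. By Lemma~\ref{loops}, exactly one lift $\lambda$ of $f\beta$ meets $\tilde\alpha$. The map $g^{-1}F$ preserves $Q$, so $g^{-1}F\lambda$ is the lift of $f^2\beta$ that crosses $\tilde\alpha$. It separates the two ends of $\tilde\alpha$.

The curves $f_t(f\beta)$ avoid a fixed neighbourhood of $p$. So $g^{-1}\lambda$ also separates these ends, and hence $g^{-1}\lambda=\lambda$. Thus $g$ is represented by a multiple of $f\beta$. Since $f\beta$ is nonzero in $H_1(M;\Z)$, this multiple is zero, and $g=1$. \qed

\begin{thebibliography}{KLN}

\bibitem[CPZ]{CPZ} D. Cristofaro-Gardiner, R. Prasad and B. Zhang, \emph{Periodic Floer homology and the smooth closing lemma for area-preserving surface diffeomorphisms}, arXiv:2110.02925.

\bibitem[EH]{EH} O. Edtmair and M. Hutchings, \emph{PFH spectral invariants and $C^\infty$ closing lemmas}, arXiv:2110.02463.

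\bibitem[GLP]{GLP} P.-A. Guih\'eneuf, P. Le Calvez and A. Passeggi, \emph{Area preserving homeomorphisms of surfaces with rational rotational direction}, arXiv:2305.05755.

\bibitem[KLN]{KLN} A. Koropecki, P. Le Calvez and M. Nassiri, \emph{Prime ends rotation numbers and periodic points}, Duke Math. J. 164 (2015), 403--472.

\bibitem[LS]{LS} P. Le Calvez and M. Sambarino, \emph{Homoclinic orbits for area preserving diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems 42 (2022), 1122--1165.

\bibitem[M]{M} J. Mather, \emph{Invariant subsets for area preserving homeomorphisms of surfaces}, Adv. Math. Suppl. Stud. 7B (1981), 531--562.

\bibitem[O1]{O1} F. Oliveira, \emph{On the generic existence of homoclinic points}, Ergodic Theory Dynam. Systems 7 (1987), 567--595.

\bibitem[O2]{O2} F. Oliveira, \emph{On the $C^\infty$ genericity of homoclinic orbits}, Nonlinearity 13 (2000), 653--662.

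\bibitem[OC]{OC} F. Oliveira and G. Contreras, \emph{No elliptic points from fixed prime ends}, arXiv:2205.14768.

\bibitem[Pi]{Pi} D. Pixton, \emph{Planar homoclinic points}, J. Differential Equations 44 (1982), 365--382.

\bibitem[Pr]{Pr} R. Prasad, \emph{Periodic points of rational area-preserving homeomorphisms}, arXiv:2305.05876.

\bibitem[R1]{R1} C. Robinson, \emph{Generic properties of conservative systems I, II}, Amer. J. Math. 92 (1970), 562--603 and 897--906.

\bibitem[R2]{R2} C. Robinson, \emph{Closing stable and unstable manifolds on the two sphere}, Proc. Amer. Math. Soc. 41 (1973), 299--303.

\bibitem[T]{T} F. Takens, \emph{Homoclinic points in conservative systems}, Invent. Math. 18 (1972), 267--292.

\bibitem[X]{X} Z. Xia, \emph{Homoclinic points for area-preserving surface diffeomorphisms}, arXiv:math/0606291.

\bibitem[Z]{Z} E. Zehnder, \emph{Note on smoothing symplectic and volume preserving diffeomorphisms}, Lecture Notes in Math. 597, Springer, 1977, 828--854.

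\end{thebibliography}

\end{document}
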